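\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\CA}{\mathscr{A}}
\newcommand{\UCA}{\mathscr{U}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\slt}{\mathfrak{sl}_3}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
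\DeclareMathOperator{\coker}{coker}

\tikzset{w/.style={red,thick,postaction={decorate},
 decoration={markings,mark=at position .75 with {\arrow{>}}}}}
\newcommand{\dg}[1]{\ \tikz[baseline=-.6ex,scale=.5]{#1}\ }
\newcommand{\bdry}{\draw[thick](-1.2,-1)--(1.2,-1);\fill(0,-1)circle(4pt);}
\newcommand{\twopts}{\fill(-1.5,0)circle(4pt);\fill(1.5,0)circle(4pt);}

\title[Comparison of skein and cluster algebras for $\slt$]{A short proof of the comparison theorem for $\slt$-skein and cluster algebras of unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 57K31}
\keywords{Cluster algebra; Skein algebra; Web}

\begin{document}

\begin{abstract}
Ishibashi and Yuasa proved that the boundary-localized $\slt$-skein algebra of an unpunctured surface with at least two marked points lies in a quantum cluster algebra, compatibly with gradings, involutions and group actions. We give a short proof of their theorem. All vertices and crossings of a web are pushed into a collar of the boundary, and the web is cut along the collar. This writes it as a polynomial in simple arcs and triads. The Ore property and the quantum seeds are also constructed from scratch, using the classical limit and two identities with one crossing each.
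\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of decorated $SL_n$-local systems on a marked surface $\Sigma$ has two quantizations of different origin. The topological one is a skein algebra. The combinatorial one is a quantum cluster algebra in the sense of Berenstein--Zelevinsky \cite{BZ}, built on the cluster structure of Fock--Goncharov \cite{FG}. For $n=2$ and an unpunctured surface with at least two marked points, Muller \cite{Mul} showed that they agree once the boundary arcs are inverted. In that case every cluster comes from a triangulation, which is no longer true for $n=3$.

\subsection{The comparison theorem for $\slt$}
Let $\Sk=\Sk^q_{\slt,\Sigma}$ be the $\slt$-skein algebra over $\bZ_q=\bZ[q^{\pm1/2}]$, and $\Sk[\partial^{-1}]$ its localization at the boundary webs. We give a new proof of the main theorem of Ishibashi--Yuasa \cite[Theorem 2]{IY}, including the assertions needed to formulate it.

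\begin{introthm}[Ishibashi--Yuasa]\label{thm:main}
Let $\Sigma$ be a connected triangulable unpunctured marked surface with at least two marked points. Then $\Sk$ is an Ore domain, and the webs attached to decorated triangulations form mutation-equivalent quantum seeds in $\Frac\Sk$. The quantum cluster algebra $\CA$ and the quantum upper cluster algebra $\UCA$ of these seeds satisfy
\[
 \Sk[\partial^{-1}]\subset\CA\subset\UCA .
\]
Furthermore:
\begin{enumerate}
\item both inclusions commute with the actions of $MC(\Sigma)\times\mathrm{Out}(SL_3)$;
\item on $\Sk[\partial^{-1}]$, the bar-involution of $\UCA$ is the mirror-reflection;
\item on $\Sk[\partial^{-1}]$, the ensemble grading of $\UCA$ is the endpoint grading.
\end{enumerate}
\end{introthm}

As in \cite{IY}, ensemble degrees are taken in a lattice. This means that torsion is discarded, which is necessary for (3); see Remark \ref{rem:torsion}.

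The difficult point is the first inclusion. In \cite{IY} a web is first rewritten in terms of a refined family of descending knots, arcs and triads. Their self-crossings are then removed one at a time by a ``sticking trick'', with a case analysis that keeps track of elevations. Our argument runs as follows.
\begin{description}
\item[Step 1] Push every vertex and crossing of a web into a collar of the boundary, so that only disjoint simple arcs remain outside. The inner sides of the collar carry invertible webs, so these arcs can be cut off. \emph{The order in which they are cut becomes the order of the factors in a product}, and no question about elevations arises. This gives generators of $\Sk[\partial^{-1}]$ (Theorem \ref{thm:gen}).
\item[Step 2] At $q=1$ the skein algebra consists of functions on an irreducible variety, so $\Sk$ is a domain. The Ore property then follows formally from Step 1.
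\item[Step 3] The generators are cluster variables, by two identities with one crossing each. These are needed only up to powers of $q$, because the mirror-reflection determines the exponents. They also force the compatibility relation, apart from one entry that we compute.
\end{description}
Thus we need no descending diagrams, no classification of webs in a triangle, no multiplication table for a quadrilateral, no expansion along a triangulation, and no stated skein algebras. The skein-theoretic results that we quote are Kuperberg's theorem for a disk at $q=1$ and the freeness of $\Sk$ as a module (Theorems \ref{thm:Kup} and \ref{thm:FS}). No result of \cite{IY} is used. The positivity theorem of that paper and its conjecture $\Sk[\partial^{-1}]=\CA=\UCA$ are not discussed here.

\subsection{Related works}
The identities \eqref{eq:tri}, \eqref{eq:quad} and \eqref{eq:cut} below are not new. They are due to Fomin--Pylyavskyy \cite{FP} for $q=1$ and appear in \cite{IY} for general $q$. The quivers, their flips and the gluing argument in Corollary \ref{cor:indep} come from \cite{FG}.

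The idea of generating the algebra by arcs between \emph{different} boundary intervals is due to Ishibashi--Oya--Shen \cite{IOS}, who proved $\CA=\UCA$ at $q=1$ by means of Wilson lines. See \cite{IYsp} for the quantum $\mathfrak{sp}_4$-case. The closest earlier work is that of Huang--Wang \cite{HW}, who prove the analogous inclusion for projected stated $SL_n$-skein algebras. They use the quantum traces of L\^e--Yu \cite{LY}, splitting homomorphisms for upper cluster algebras, and explicit mutation sequences. Cao--Huang--Wang \cite{CHW} obtain an equality for polygons. Our Lemma \ref{lem:collar} plays the role of generation by a saturated system of stated arcs in L\^e--Sikora \cite{LS}, but it is proved directly in $\Sk$.

In \cite{IY} the Ore property is sketched through a comparison with Higgins' stated skein algebra \cite{Hig}. We use instead the invariant-theoretic method of Procesi \cite{Pro} and Sikora \cite{Sik}. The analogue of Proposition \ref{prop:classical} for the surfaces of \cite{FP} is posed there as a conjecture, so we give the proof in full.

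\subsection*{Organization of the paper}
Section \ref{sec:skein} contains the local identities and the classical limit. Section \ref{sec:exp} carries out Step 1 and deduces the Ore property. Quantum cluster algebras are recalled in Section \ref{sec:qca}, and the seeds are constructed in Section \ref{sec:seeds}. Theorem \ref{thm:main} is proved in Section \ref{sec:comp}.

\subsection*{Notation on marked surfaces}
Throughout, $\Sigma$ is a compact connected oriented surface. The set $\bM\subset\partial\Sigma$ of marked points is finite and meets every boundary component, with $|\bM|\ge2$ and $|\bM|>2\chi(\Sigma)$. The $|\bM|$ components of $\partial\Sigma\setminus\bM$ are the \emph{boundary intervals}. An \emph{ideal arc} is a simple arc with ends in $\bM$ that does not cut off a monogon.

Disjoint ideal arcs extend to an ideal triangulation, every interior edge can be flipped, and flips connect all triangulations \cite{FST}. A polygon in $\Sigma$ has embedded interior, but its corners or sides may be identified. Two consecutive sides are never identified, since their common corner would be a puncture.

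We write $x\doteq y_1+\dots+y_r$ if $x=\sum_iq^{a_i}y_i$ for some $a_i\in\frac12\bZ$. Elements $x,y$ \emph{$q$-commute} if $xy\doteq yx$.

\section{The $\slt$-skein algebra of an unpunctured surface}\label{sec:skein}

\subsection{Definition and basic structures}
A \emph{diagram} is an oriented graph, possibly with closed loops, immersed generically in $\Sigma$ with over/under information at its crossings. Its inner vertices are trivalent sinks or sources, and its ends lie in $\bM$. The half-edges at a marked point are ordered from left to right, as seen from that point looking into $\Sigma$.

\begin{dfn}
The module $\Sk$ is the $\bZ_q$-span of the isotopy classes of diagrams, modulo the following relations.
\begin{itemize}
\item[(K1)] A positive crossing satisfies
\[
\dg{\draw[w](1,-1)--(-1,1);\draw[white,line width=4pt](-1,-1)--(1,1);\draw[w](-1,-1)--(1,1);}
=q^{2}\dg{\draw[w](-1,-1)to[bend right=40](-1,1);\draw[w](1,-1)to[bend left=40](1,1);}
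+q^{-1}\dg{\draw[w](-1,-1)--(0,-.5);\draw[w](1,-1)--(0,-.5);\draw[w](0,.5)--(0,-.5);\draw[w](0,.5)--(-1,1);\draw[w](0,.5)--(1,1);},
\]
and a negative one the same with $q^{-1}$ in place of $q$. The two diagrams on the right are the \emph{smoothing} and the \emph{$H$-resolution}.
\item[(K2)] A circle bounding a face equals $q^6+1+q^{-6}$. A bigon face equals $-(q^3+q^{-3})$ times a strand. A square face equals the sum of the two planar pairings of its four outer edges.
\item[(B)] For all orientations,
\[
\dg{\draw[red,thick](0,-1)..controls(-1.8,1.2)and(1.8,1.2)..(0,-1);\bdry}=0,\qquad
\dg{\draw[red,thick](0,-1)to[bend left=60](0,.4);\draw[red,thick](0,-1)to[bend right=60](0,.4);\draw[red,thick](0,.4)--(0,1);\bdry}=0,\qquad
\dg{\draw[w](-.6,.2)--(0,-1);\draw[w](0,-1)--(.6,.2);\draw[w](-.6,.2)--(.6,.2);\draw[w](-.6,.2)--(-1,1);\draw[w](1,1)--(.6,.2);\bdry}
=\dg{\draw[w](0,-1)--(-1,1);\draw[w](1,1)--(0,-1);\bdry}.
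\]
We call these faces \emph{$U$-, $Y$- and $H$-faces}. Other half-edges may end at the marked point, on either side of the picture.
\end{itemize}
The product is $D\cdot D'=q^{\pi(D,D')/2}(D\text{ drawn over }D')$. Here $\pi(D,D')$ is a sum over the pairs of half-edges $h\subset D$, $h'\subset D'$ at a common marked point. A pair contributes $w$ if $h$ is to the right of $h'$, and $-w$ otherwise, where $w=2$ if both enter or both leave the point, and $w=1$ if not.
\end{dfn}

This is the algebra of \cite{IY} with $A=q$, written in terms of diagrams with simultaneous ends. A diagram with elevations at its ends is a power of $q^{1/2}$ times such a diagram.

The relations imply the framed Reidemeister moves, including the passage of a strand over or under a vertex. Hence every local relation stays valid when other strands pass over the whole picture. The definition of the product gives the \emph{layering rule}: if $D=D_1\cup\dots\cup D_r$, and $D_j$ passes over $D_i$ at all their crossings whenever $j>i$, then
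\begin{equation}\label{eq:layer}
 D\doteq D_r\cdots D_1 .
\end{equation}
In particular, diagrams that are disjoint outside $\bM$ $q$-commute. The \emph{boundary webs}, which are the oriented boundary intervals, therefore $q$-commute with every diagram.

The \emph{mirror-reflection} $\dagger$ is the anti-automorphism of $\Sk$ that switches all crossings and inverts $q^{1/2}$. It fixes every crossingless diagram. A mapping class $\phi$ acts by $D\mapsto\phi^{-1}(D)$, and the generator $*$ of $\mathrm{Out}(SL_3)$ acts by reversing all edges. The \emph{endpoint degree} $\gr(D)=(k_p,l_p)_{p\in\bM}$ counts the half-edges entering and leaving each $p$. It grades $\Sk$ by the lattice
\[
 L=\Big\{(k_p,l_p)_p\in(\bZ^2)^{\bM}\ \Big|\ \sum_p(k_p-l_p)\equiv0 \bmod 3\Big\}.
\]

Let $V=\bC^3$ and $G=SL(V)$. A diagram in a disk defines a tensor by contraction: put the volume form at each sink and its dual at each source, read the edges at a vertex counterclockwise, and ignore crossings.

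\begin{thm}[Kuperberg {\cite[Sections 5, 6]{Kup}}]\label{thm:Kup}
Fix oriented endpoints on the boundary of a disk. The complex span of the diagrams with these endpoints, modulo \textup{(K1)} and \textup{(K2)} at $q=1$, is mapped by contraction isomorphically onto the $G$-invariants of the corresponding tensor product of copies of $V$ and $V^*$.
\end{thm}

\begin{thm}[Frohman--Sikora {\cite[Proposition 4]{FS}}]\label{thm:FS}
The $\bZ_q$-module $\Sk$ is free.
\end{thm}

In \cite{FS} this module is the reduced skein algebra with $a=1$, drawn with each of our marked points stretched into an interval.

\subsection{Three local identities}
In a polygon with numbered corners, let $e_{ij}$ be the arc from $i$ to $j$. Let $t_{ijk}$ and $t^-_{ijk}$ be the triads with ends $i,j,k$ whose vertex is a sink and a source, respectively. We also write $t_T,t_T^-$ for the triads in a triangle $T$. For a triangulation $\Delta$, put
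\[
 C_\Delta=\{\text{oriented edges of }\Delta\}\cup\{t_T\mid T\text{ a triangle of }\Delta\}.
\]
These webs are disjoint outside $\bM$, so they $q$-commute.

An arc or triad is \emph{simple} if it has no crossing. A simple arc either has a $U$-face or is an ideal arc. A simple triad either has a $Y$-face, or the three arcs running alongside its pairs of legs bound an ideal triangle. Hence
\begin{equation}\label{eq:simple}
\text{a nonzero simple arc or triad lies in some $C_\Delta$ or is some $t^-_T$.}
\end{equation}

\begin{lem}\label{lem:exch}
In a triangle $123$ and in a quadrilateral $1234$, respectively, we have
\begin{align}
 t_{123}\,t^-_{123}&\doteq e_{12}e_{23}e_{31}+e_{21}e_{32}e_{13},\label{eq:tri}\\
 e_{13}\,t_{234}&\doteq e_{43}\,t_{123}+e_{23}\,t_{134},\label{eq:quad}
\end{align}
with the factors on the left in either order. Moreover, $t_{234}$ $q$-commutes with $e_{31}$, $t_{134}$ and $t_{123}$.
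\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw[gray](-1.7,0)--(1.7,0)--(0,3)--cycle;
\draw[w](-1.7,0)--(.3,1.3);\draw[w](1.7,0)--(.3,1.3);\draw[w](0,3)--(.3,1.3);
\draw[w,blue](-.3,.4)--(-1.7,0);\draw[w,blue](-.3,.4)--(1.7,0);\draw[w,blue](-.3,.4)--(0,3);
\node[left]at(-1.7,0){$1$};\node[right]at(1.7,0){$2$};\node[above]at(0,3){$3$};
\begin{scope}[xshift=3.4cm]
\draw[gray](0,0)rectangle(3,3);
\draw[w](0,0)--(2.1,1.8);\draw[w](3,0)--(2.1,1.8);\draw[w](3,3)--(2.1,1.8);
\draw[w,blue](0,3)--(3,0);
\node[left]at(0,3){$1$};\node[left]at(0,0){$2$};\node[right]at(3,0){$3$};\node[right]at(3,3){$4$};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw[gray](0,0)rectangle(3,3);
\draw[w](0,0)--(1.8,.75);\draw[w](3,0)--(1.8,.75);\draw[w](3,3)--(1.8,.75);
\draw[w,blue](0,3)--(1.8,2.25);\draw[w,blue](3,3)--(1.8,2.25);\draw[w,blue](3,0)--(1.8,2.25);
\node[left]at(0,3){$1$};\node[left]at(0,0){$2$};\node[right]at(3,0){$3$};\node[right]at(3,3){$4$};
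\end{scope}
\end{tikzpicture}
\caption{The pairs $(t_{123},t^-_{123})$, $(t_{234},e_{13})$ and $(t_{234},t_{134})$.}\label{fig:pairs}
\end{figure}

\begin{proof}
Draw each product with one crossing, as in Figure \ref{fig:pairs}, and apply (K1).

For \eqref{eq:tri}, the smoothing contains $e_{13}$ and has an $H$-face at $2$. Removing this face gives $e_{21}e_{32}e_{13}$. The $H$-resolution has $H$-faces at $1$ and at $3$, and removing them gives $e_{12}e_{23}e_{31}$.

For \eqref{eq:quad}, the smoothing is $e_{23}t_{134}$. The $H$-resolution has an $H$-face at $3$, and removing it gives $e_{43}t_{123}$.

For $t_{234}$ with $e_{31}$ or with $t_{134}$, the smoothing has a $Y$-face at $3$. So the products in both orders are powers of $q^{1/2}$ times the same $H$-resolution. The case of $t_{123}$ follows by interchanging $2$ and $4$.
\end{proof}

Let $\alpha$ be an ideal arc with ends $p,p'$. A strand that stops next to $\alpha$ has three \emph{completions} on its own side of $\alpha$. It can run along $\alpha$ to $p$, run along $\alpha$ to $p'$, or fork at a new trivalent vertex and do both.

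\begin{lem}[Cutting]\label{lem:cut}
Let a strand pass over the two oriented copies of $\alpha$. It may be cut there and its two ends completed, as follows:
\begin{equation}\label{eq:cut}
\dg{\draw[w](-1.5,0)to[bend right=30](1.5,0);\draw[w](1.5,0)to[bend right=30](-1.5,0);\draw[white,line width=4pt](0,-1.4)--(0,1.4);\draw[w](0,-1.4)--(0,1.4);\twopts\node[left]at(-1.5,0){$p$};\node[right]at(1.5,0){$p'$};}
\doteq
\dg{\draw[w](0,-1.4)--(0,-.7)--(-1.5,0);\draw[w](-1.5,0)--(1.5,0);\draw[w](1.5,0)--(0,.7)--(0,1.4);\twopts}
+\dg{\draw[w](0,-1.4)--(0,-.7)--(1.5,0);\draw[w](1.5,0)--(-1.5,0);\draw[w](-1.5,0)--(0,.7)--(0,1.4);\twopts}
+\dg{\draw[w](0,-1.4)--(0,-.6);\draw[w](-1.5,0)--(0,-.6);\draw[w](1.5,0)--(0,-.6);\draw[w](0,.6)--(0,1.4);\draw[w](0,.6)--(-1.5,0);\draw[w](0,.6)--(1.5,0);\twopts}.
\end{equation}
\end{lem}

\begin{proof}
Apply (K1) at both crossings. If both are smoothed, there is a $U$-face at $p$. If exactly one is smoothed, there is an $H$-face at $p$. Removing it gives the first term when the upper crossing is the smoothed one, and the second term otherwise. If neither is smoothed, there is an $H$-face at $p'$, and removing it gives the third term.
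\end{proof}

\subsection{The classical limit}
Put $\Sk_1=\bC\otimes_\bZ\Sk/(q^{1/2}-1)\Sk$. In $\Sk_1$ crossings can be switched. A crossing of two neighbouring half-edges next to a marked point can also be undone, by (K1) and (B).

Cut $\Sigma$ into a disk along disjoint co-oriented arcs $c_1,\dots,c_n$ with ends on boundary intervals. Let $P$ be the ring of polynomials in matrices $g_k,h_k\in\End V$ ($1\le k\le n$), vectors $v_p\in V$ and covectors $f_p\in V^*$ ($p\in\bM$). Let $J\subset P$ be the ideal generated by
\[
 \text{the entries of }g_kh_k-1,\qquad \det g_k-1,\qquad f_p(v_p).
\]
Then $P/J$ is the coordinate ring of the irreducible variety
\[
 X=G^n\times\{(v,f)\mid f(v)=0\}^{\bM},
\]
so it is a domain. A point of $X$ describes a $G$-local system on $\Sigma$ with a pair $(v_p,f_p)$ in the fibre over each marked point.

A diagram $D$ transverse to the $c_k$ defines an invariant $\varphi_D\in P^G$ by contraction. Insert $g_k$ or $h_k$ where an edge crosses $c_k$ positively or negatively, $v_p$ at each half-edge leaving $p$, and $f_p$ at each half-edge entering $p$.

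\begin{prop}\label{prop:classical}
The rule $D\mapsto\varphi_D$ defines an injective algebra homomorphism $\Sk_1\to P/J$.
\end{prop}

\begin{proof}
Modulo $J$, the invariant $\varphi_D$ does not change when a strand or a vertex is pushed across $c_k$. It satisfies (K1) and (K2) by Theorem \ref{thm:Kup}. It vanishes on $U$-faces since $f_p(v_p)=0$, and on $Y$-faces by skew-symmetry. By (K1), an $H$-face is a crossing minus a diagram with a $U$-face, which gives the last relation in (B). So the homomorphism is well defined.

We construct a linear map $\psi\colon P^G\to\Sk_1$ with $\psi(\varphi_D)=D$ for all $D$. By polarization, the invariants of a given multidegree are the invariant multilinear forms, taken modulo permutations of arguments of the same kind. By Theorem \ref{thm:Kup}, these forms are combinations of diagrams in the cut-open disk, modulo (K1) and (K2). Regluing the disk sends them to $\Sk_1$. Reordering the arguments at $p$ inserts a braid next to $p$, and reordering those along $c_k$ inserts mutually inverse braids on the two sides of $c_k$. Neither changes the image in $\Sk_1$, so $\psi$ exists. It is multiplicative, because the $\varphi_D$ span $P^G$ and superposition multiplies them.

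It remains to show that $\psi$ kills $J\cap P^G$. By complete reducibility, this space is spanned by the elements
\[
 \tr\big((g_kh_k-1)\Phi\big),\qquad(\det g_k-1)\varphi,\qquad f_p(v_p)\varphi,
\]
with $\Phi\in(P\otimes\End V)^G$ and $\varphi\in P^G$. By Theorem \ref{thm:Kup}, $\Phi$ is a combination of diagrams with two free legs. In $\tr(g_kh_k\Phi)$ these legs are joined by a strand that crosses $c_k$ and returns. Pulling this strand back gives $\psi(\tr(g_kh_k\Phi))=\psi(\tr\Phi)$. A small theta graph has invariant $-6\det g_k$ if its three edges cross $c_k$ positively, and $-6$ after it is moved off $c_k$. So $\psi(\det g_k)=1$. Finally, $\psi(f_p(v_p))$ has a $U$-face and vanishes.
\end{proof}

\begin{cor}\label{cor:indep}
The algebra $\Sk$ is a domain. For each $\Delta$, the ordered monomials in $C_\Delta$ are linearly independent over $\bZ_q$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:FS}, the ring $\Sk/(q^{1/2}-1)\Sk$ embeds in $\Sk_1$, so it is a domain. Also, $\Sk$ is torsion-free, and each nonzero element is $(q^{1/2}-1)^rx$ with $x\notin(q^{1/2}-1)\Sk$. Hence $\Sk$ is a domain.

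A linear relation between monomials can be divided by the largest power of $q^{1/2}-1$ that divides its coefficients, and then specialized. So it suffices to show that the functions on $X$ given by $C_\Delta$ take arbitrary nonzero values simultaneously.

On a triangle $123$ these functions are $e_{ij}=f_j(v_i)$ and $t_{123}=\det(v_1,v_2,v_3)$. Choose a basis $v_1,v_2,v_3$ with the required determinant, and define each $f_j$ by its values on this basis. A side $ij$ then determines a basis $(v_i,u,v_j)$ of determinant $1$ with $u\in\ker f_i\cap\ker f_j$. In this basis $f_i=(0,0,e_{ji})$ and $f_j=(e_{ij},0,0)$. Therefore the data on the two sides of an interior edge are matched by an element of $G$. Gluing the triangles by these elements gives the required point of $X$.
\end{proof}

In particular, inverting the boundary webs gives an algebra $\Sk[\partial^{-1}]$ that contains $\Sk$.

\section{Expansions of webs along the boundary}\label{sec:exp}

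\subsection{Cutting along a collar}
For each boundary interval $E$, choose a parallel ideal arc $\hat E$. The biangle between $E$ and $\hat E$ is the \emph{collar} of $E$. Let $\Sigma^\circ$ be the closure of the complement of the collars. A \emph{chord} is an oriented simple arc in $\Sigma^\circ$ whose ends are interior points of the arcs $\hat E$. A \emph{completion of a chord} is a diagram obtained by completing both of its ends, inside $\Sigma^\circ$ and close to the arcs $\hat E$.

\begin{lem}\label{lem:biangle}
A diagram in a biangle is a polynomial in the two oriented arcs between the corners.
\end{lem}

\begin{proof}
By (K1) we may assume that the diagram $D$ has no crossings. We use induction on its number of edges, counting circles as edges. Since (K2) and (B) lower this number, we may assume that they apply to no face.

Then every component of $D$ reaches a corner. Otherwise, an innermost closed component would be a circle or, by Euler's formula, would have a bounded face with two or four sides. So all faces are disks.

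Let $D$ have $v$ trivalent vertices and $h$ ends. By Euler's formula there are $1+(v+h)/2$ faces. Give a face the weight $6-a-3b$, where $a$ counts its trivalent corners and $b$ its corners at marked points. Since $\sum a=3v$ and $\sum b=h+2$, the weights add up to zero. A face of positive weight has $b=0$ and $a\in\{2,4\}$, or $b=1$ and $a\le2$, and these faces have been excluded. So all weights vanish.

The face along a side of the biangle has $b\ge2$, hence $b=2$ and $a=0$. Thus $D$ is empty or contains an arc parallel to that side. This arc splits off as a factor by \eqref{eq:layer}.
\end{proof}

\begin{lem}\label{lem:collar}
Suppose that a diagram $D$ meets $\Sigma^\circ\setminus\bM$ in disjoint chords $\gamma_1,\dots,\gamma_m$. Then $D$ lies in the subalgebra of $\Sk[\partial^{-1}]$ generated by the boundary webs, their inverses, and the completions of the $\gamma_i$.
\end{lem}

\begin{proof}
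Cut both ends of $\gamma_1$, then both ends of $\gamma_2$, and so on. To cut an end on $\hat E$, multiply on the right by the two boundary webs of $E$ and apply \eqref{eq:cut}. Draw these two webs along $\hat E$, closer to it than all legs created by earlier cuts. The new legs then cross only strands that are still uncut, and they pass under them. The extra copy of $\hat E$ in the first two terms of \eqref{eq:cut} passes under everything it meets, so it splits off as a boundary web.

After $2m$ cuts nothing crosses any $\hat E$. Each resulting diagram consists of diagrams in the collars and of completions $W_i$ of the chords $\gamma_i$. For $i<j$, the diagram $W_i$ can meet $W_j$ only where a leg of $W_i$ passes under $\gamma_j$. By \eqref{eq:layer}, the resulting diagram is therefore $W_m\cdots W_1$ times diagrams in the collars, up to a power of $q^{1/2}$. The diagrams in the collars are polynomials in boundary webs by Lemma \ref{lem:biangle}.
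\end{proof}

\begin{thm}\label{thm:gen}
The algebra $\Sk[\partial^{-1}]$ is generated by the simple arcs, the simple triads, and the inverses of the boundary webs.
\end{thm}

\begin{proof}
Given a diagram, use an isotopy of $\Sigma$ to move into the collars its half-edges at marked points, its vertices, its crossings, and a point of each closed loop. Then Lemma \ref{lem:collar} applies. So it suffices to treat a completion $W$ of a single chord $\gamma$.

Suppose first that $\gamma$ joins $\hat E$ to $\hat E'$ with $E\neq E'$. A thin neighbourhood of $\hat E\cup\gamma\cup\hat E'$ in $\Sigma^\circ$ is a quadrilateral containing $W$, and $W$ has no crossings. If at most one end is forked, $W$ is a simple arc or triad. If both are forked, $W$ is the $H$-resolution of the crossing of the two diagonals of the quadrilateral. By (K1), it is then a combination of two products of simple arcs.

Suppose now that both ends of $\gamma$ lie on $\hat E$. Since $|\bM|\ge2$, there is another boundary interval $E'$. Since $\Sigma$ is connected, there is a simple path in $\Sigma^\circ$ from $\hat E'$ to $\gamma$ that meets $\gamma$ only at its end. Push the completed ends of $W$ into the collar of $E$, and push a finger of $\gamma$ along this path into the collar of $E'$. Now $W$ meets $\Sigma^\circ\setminus\bM$ in two disjoint chords, each joining $\hat E$ and $\hat E'$. Lemma \ref{lem:collar} reduces $W$ to the first case.
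\end{proof}

\subsection{The skew-field of fractions}
Fix $\Delta$, and let $R\subset\Sk$ be the subalgebra generated by $C_\Delta$. By Corollary \ref{cor:indep} it is a quantum polynomial ring, hence an Ore domain.

\begin{prop}\label{prop:Ore}
The algebra $\Sk$ is an Ore domain, and $\Frac\Sk=\Frac R$.
\end{prop}

\begin{proof}
Let $F$ be the set of $x\in\Sk$ such that $xr\in R$ for some nonzero $r\in R$. By the Ore condition in $R$, finitely many elements of $F$ admit a common $r$, and $F$ is a subalgebra. It is also closed under division: if $xy\in F$ and $0\neq y\in F$, then $x\in F$. Indeed, for a common $r$ we have $x(yr)\in R$ and $0\ne yr\in R$.

Suppose that $F$ contains $C_{\Delta'}$, and flip the diagonal $13$ of a quadrilateral $1234$ of $\Delta'$. Apply \eqref{eq:quad} and its rotations. Division by $e_{13}$ and $e_{31}$ puts $t_{234}$ and $t_{124}$ in $F$. Division by $t_{134}$ and $t_{123}$ then puts $e_{24}$ and $e_{42}$ in $F$. So $F$ contains $C_{\Delta'}$ for every $\Delta'$, and by \eqref{eq:tri} it contains every $t_T^-$.

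By Theorem \ref{thm:gen} and \eqref{eq:simple}, every $x\in\Sk$ lands in $F$ after right multiplication by boundary webs. Hence $F=\Sk$. For nonzero $x,y\in\Sk$, the elements $xr,yr\in R$ have a common nonzero right multiple. This is the right Ore condition, and $\dagger$ gives the left one. Finally, $x=(xr)r^{-1}\in\Frac R$.
\end{proof}

\section{Quantum cluster algebras}\label{sec:qca}

\subsection{Quantum seeds}
We recall the definitions of \cite{BZ}. Let $Q$ be a quiver with vertex set $I$, some vertices being frozen. Let $\varepsilon_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. Half-arrows are allowed between frozen vertices. Let $(\sff_i)$ be the standard basis of $\bZ^I$, and put $\sfy_k=\sum_j\varepsilon_{kj}\sff_j$ for unfrozen $k$.

Let $(A_i)_{i\in I}$ be elements of a skew-field with $A_iA_j=q^{\Pi(\sff_i,\sff_j)}A_jA_i$ for an integral skew form $\Pi$. For $a\in\bZ^I$ and any ordering of $I$, put
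\[
 M(a)=q^{-\frac12\sum_{i<j}a_ia_j\Pi(\sff_i,\sff_j)}\prod_iA_i^{a_i}.
\]
These data form a \emph{quantum seed} if the $M(a)$ are a $\bZ_q$-basis of a quantum torus that generates the skew-field, and if the \emph{compatibility relation}
\[
 \Pi(\sfy_k,\sff_j)=d_k\delta_{kj},\qquad d_k>0,
\]
holds for all unfrozen $k$ and all $j$. \emph{Mutation} at an unfrozen vertex $k$ mutates $Q$ and replaces $A_k$ by
\begin{equation}\label{eq:mut}
 M(a_+)+M(a_-),\qquad a_\pm=-\sff_k+\sum_j\max(\pm\varepsilon_{kj},0)\,\sff_j .
\end{equation}
The result is again a quantum seed. The algebra $\CA$ is generated by the variables of all seeds in a mutation class and the inverses of the frozen variables. The algebra $\UCA$ is the intersection of the quantum tori of these seeds. The quantum Laurent phenomenon \cite[Corollary 5.2]{BZ} states that $\CA\subset\UCA$.

The \emph{bar-involution} of $\UCA$ is the restriction of the map $q^rM(a)\mapsto q^{-r}M(a)$, for any seed. The \emph{ensemble degree} of $M(a)$ is the class of $a$ in the lattice
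\[
 \Lambda=(\coker p^*)/\text{torsion},\qquad \coker p^*=\bZ^I/\langle\sfy_k\mid k\text{ unfrozen}\rangle .
\]

\subsection{The quivers of a surface}
The quiver $Q_+$ of a triangle has a vertex for each of the six oriented sides and a central vertex $t$. For each counterclockwise ordering $(i,j,k)$ of the corners, it has the arrows
\begin{equation}\label{eq:Q}
 e_{ji}\to t\to e_{ij},\qquad e_{ij}\to e_{kj},\qquad\text{and a half-arrow }e_{ij}\dashrightarrow e_{ji}.
\end{equation}
Mutation at $t$ gives a quiver $Q_-$, which is $Q_+$ with each $e_{ij}$ and $e_{ji}$ interchanged.

A \emph{decorated triangulation} $(\Delta,s)$ assigns a sign $s(T)$ to each triangle. Its quiver is the sum of the quivers $Q_{s(T)}$, with opposite arrows cancelled and with the boundary webs frozen. Its collection of webs $C_{\Delta,s}$ is $C_\Delta$ with $t_T$ replaced by $t_T^-$ whenever $s(T)=-$.

The group $MC(\Sigma)\times\mathrm{Out}(SL_3)$ acts on $\CA$ and $\UCA$ by permuting seeds. A mapping class $\phi$ sends the variables of $(\Delta,s)$ to the corresponding variables of $\phi^{-1}(\Delta,s)$. The involution $*$ sends them to those of $(\Delta,-s)$, matching each oriented edge with its reverse.

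\section{Realization of the quantum seeds in the skein algebra}\label{sec:seeds}

\begin{thm}\label{thm:seeds}
For each decorated triangulation, $C_{\Delta,s}$ and its quiver form a quantum seed in $\Frac\Sk$, with all $d_k=6$. These seeds are mutation-equivalent.
\end{thm}

\begin{proof}
Start with all signs positive, and write $C_\Delta=(A_i)_{i\in I}$. By Corollary \ref{cor:indep} and Proposition \ref{prop:Ore}, these webs generate a quantum torus whose skew-field is $\Frac\Sk$. The form $\Pi$ is given by $\pi$. Since $\dagger$ fixes each $A_i$, it fixes each $M(a)$.

\smallskip
\emph{Exchange relations.} Number corners counterclockwise, and denote each basis vector by its web. For a triangle $123$, and for the diagonal $13$ of a quadrilateral $1234$, the arrows \eqref{eq:Q} give
\begin{align*}
 \sfy_{t_{123}}&=e_{12}+e_{23}+e_{31}-e_{21}-e_{32}-e_{13},\\
 \sfy_{e_{13}}&=e_{43}+t_{123}-e_{23}-t_{134}.
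\end{align*}
No terms cancel, since consecutive sides are not identified. Put $A_k'=t^-_{123}$ in the first case and $A_k'=t_{234}$ in the second. Then Lemma \ref{lem:exch} says that
\[
 A'_k=q^{b}M(a_+)+q^{c}M(a_-)
\]
for some $b,c\in\frac12\bZ$. The web $A_k'$ has no crossings, so it is fixed by $\dagger$. Therefore $b=c=0$, and $A_k'$ is the element \eqref{eq:mut}.

\smallskip
\emph{Compatibility.} For $j\neq k$, the web $A_k'$ $q$-commutes with $A_j$. Indeed, either they are disjoint outside $\bM$, or the last assertion of Lemma \ref{lem:exch} applies. So conjugation by $A_j$ rescales $M(a_+)$ and $M(a_-)$ by the same factor. Since $a_+-a_-=\sfy_k$, this means that $\Pi(\sfy_k,\sff_j)=0$.

Put $d_k=\Pi(\sfy_k,\sff_k)$, and consider first the vertex $t_{123}$. At the corner $2$, the webs $e_{12},e_{21}$ lie to the left of the leg of $t_{123}$, and $e_{23},e_{32}$ lie to its right. Their contribution to $d_k$ is $-(1-2)+(2-1)=2$. If another leg ends at the same marked point, these four half-edges lie on one side of it and contribute $\pm(1-2+2-1)=0$. Summing over the three corners gives $d_k=6$.

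For unfrozen $k,l$ we have $\Pi(\sfy_k,\sfy_l)=\varepsilon_{lk}d_k$. Skew-symmetry gives $d_k=d_l$ whenever $\varepsilon_{kl}\ne0$. Every edge vertex is adjacent to a central vertex, so all $d_k$ equal $6$. Thus we have a quantum seed.

\smallskip
\emph{Signs.} No two central vertices are adjacent, so mutation at one does not change $\sfy_k$ at another. The argument for the exchange relations therefore applies to each of them in turn. Mutating at those $t_T$ with $s(T)=-$ gives the seed of $(\Delta,s)$.

\smallskip
\emph{Flips.} In a quadrilateral $1234$ with diagonal $13$, put $\tau_i=t_{i-1,i,i+1}$, with indices modulo $4$. The vertices $e_{13}$ and $e_{31}$ are not adjacent. As above, mutating at both replaces them by $\tau_3$ and $\tau_1$. The first mutation adds the arrows
\[
 e_{23}\to\tau_2,\quad e_{23}\to e_{43},\quad\tau_4\to\tau_2,\quad\tau_4\to e_{43},
\]
and the second adds the same arrows with indices shifted by $2$. After reversal and cancellation, the quadrilateral contributes the half-arrows $e_{i,i+1}\dashrightarrow e_{i+1,i}$ and the arrows
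\[
 \tau_i\to\tau_{i+1},\qquad\tau_i\to e_{i-1,i}\to e_{i+1,i}\to\tau_i\qquad(i\in\bZ/4).
\]
Both the set $\{\tau_1,\dots,\tau_4\}$ and this quiver are invariant under $i\mapsto i+1$. So the triangulation with diagonal $24$ leads to the same seed by two mutations. Since flips connect all triangulations, the proof is complete.
\end{proof}

From now on, $\CA\subset\UCA\subset\Frac\Sk$ are the algebras of this mutation class.

\section{Comparison of the skein and cluster algebras}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertions are Proposition \ref{prop:Ore} and Theorem \ref{thm:seeds}.

\smallskip
\emph{Inclusions.} By \eqref{eq:simple} and Theorem \ref{thm:seeds}, every nonzero simple arc or triad is a cluster variable. The boundary webs are the frozen variables. Hence Theorem \ref{thm:gen} gives $\Sk[\partial^{-1}]\subset\CA$, and $\CA\subset\UCA$ is the quantum Laurent phenomenon.

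\smallskip
\emph{Group actions and involutions.} The actions of $\phi$ and $*$ on webs extend to $\Frac\Sk$. They carry $C_{\Delta,s}$ to $C_{\phi^{-1}(\Delta,s)}$ and $C_{\Delta,-s}$, exactly as the actions on seeds do. A cluster generates $\Frac\Sk$, so the actions coincide, which is (1). The extension of $\dagger$ fixes every $M(a)$ in the seed $C_\Delta$ and inverts $q^{1/2}$, which is (2).

\smallskip
\emph{Gradings.} Define $\bZ^I\to L$ by $\sff_i\mapsto\gr(A_i)$ for the seed $C_\Delta$. It kills each $\sfy_k$, since the two terms of \eqref{eq:tri} or \eqref{eq:quad} have the same degree.

This map is onto. The differences $\gr(e_{ij})-\gr(e_{ik})$ and $\gr(e_{ji})-\gr(e_{ki})$ in a triangle move one entering or one leaving half-edge between two corners. Since $\Sigma$ is connected, they generate the kernel of the summation map $L\to\bZ^2$. The image of the summation map is generated by $(1,1)$ and $(0,3)$, which come from an arc and a triad.

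By compatibility the $\sfy_k$ are linearly independent. So the rank of $\coker p^*$ is the number of frozen vertices, namely $2|\bM|$, which is also the rank of $L$. Hence our map induces an isomorphism $\Lambda\cong L$.

Now let $x\in\Sk[\partial^{-1}]$ have endpoint degree $d$. Since $x\in\UCA$, it is a Laurent polynomial in $C_\Delta$. Clear the denominator and compare homogeneous components in $\Sk$. By linear independence, every monomial of $x$ has endpoint degree $d$. So $x$ is homogeneous of ensemble degree $d$ under $\Lambda\cong L$, which is (3).
\end{proof}

\begin{rem}\label{rem:torsion}
In \cite{IY} the group $\coker p^*$ itself is treated as a lattice, but it has torsion unless $\Sigma$ is a disk. Indeed, the class of a diagram in $H_1(\Sigma,\bM;\bZ/3)$ is a second grading of $\Sk$. The same argument shows that it factors through $\coker p^*$. A simple loop that is homologically nontrivial modulo $3$ is nonzero in $\Sk$ and has endpoint degree $0$. Its Laurent monomials therefore give nonzero elements in the finite kernel of $\coker p^*\to L$. The finer grading by $\coker p^*$ still restricts to $\Sk[\partial^{-1}]$, since the generators in Theorem \ref{thm:gen} are homogeneous, and the endpoint grading is its quotient by torsion.
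\end{rem}

\end{document}
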